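# Perfect equilibrium implementation: Exact social choice without money or integer games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refinements of Nash equilibrium allow a designer to implement almost any social choice function (SCF). The known general constructions, however, use unbounded mechanisms, disregard mixed equilibria, or rely on money or private goods. We study exact implementation in trembling-hand perfect equilibrium by finite simultaneous-move mechanisms, with lotteries, without transfers, and counting every mixed equilibrium. Suppose there are at least four agents, with diverse cardinal preferences. We show that an SCF which never selects anyone's worst alternative is implementable if and only if it respects unanimity. The characterization extends to monotone voting rules whose winner is ranked last by fewer than half of the voters. With an odd electorate, instant runoff and every selection from the top cycle are implementable. With a large electorate, no scoring rule is.

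## 1 Introduction

Equilibrium refinements have greatly widened the scope of implementation theory. Nash implementation requires the demanding monotonicity condition of Maskin (1999). Palfrey and Srivastava (1991) show that this condition can be dropped if agents avoid dominated strategies. Sjöström (1993) obtains a similarly permissive theorem for the perfect equilibria of Selten (1975). Jackson (1992), however, argues that such conclusions may be artifacts of unbounded message spaces, integer games and the neglect of mixed strategies. He asks what can be achieved without these devices.

The permissive answers found so far each give something up. Abreu and Matsushima (1992) use finite mechanisms but reach the desired outcome only approximately. Abreu and Matsushima (1994) and Chen et al. (2022) reach it exactly but impose monetary fines. The simple mechanisms of Jackson, Palfrey and Srivastava (1994) and Sjöström (1994) are built for economic environments, where agents can be punished one at a time.

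This leaves open the basic problem of collective choice, in which a group selects one of finitely many alternatives and no payments can be made. Which SCFs can a finite mechanism implement exactly in perfect equilibrium, when all mixed equilibria count?

We answer this question for two broad classes of SCFs, when there are four or more agents and not too many of them have identical preferences over lotteries. Say that an agent *tolerates* an alternative if he does not rank it last. The relevant condition, *coalitional unanimity*, requires that an alternative chosen at one state also be chosen at any state where all who tolerated it rank it first. Theorem 1 shows that this condition is sufficient whenever the chosen alternative is always tolerated by a majority. It is necessary for SCFs that never select a worst alternative, where it reduces to ordinary unanimity, and for monotone voting rules.

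Much of the power of refinements therefore survives Jackson's critique without any money. Neither Maskin monotonicity nor no veto power is needed. Not all of that power survives: in large electorates the plurality and Borda rules meet Sjöström's sufficient condition, yet no finite mechanism implements them.

## 2 Mechanism and Proof of Implementation

### 2.1 Environment

The agents are $I=\{1,\dots,n\}$, with indices taken modulo $n$. The set $A$ of alternatives is finite, with $|A|\ge 3$. Lotteries are vectors in $\Delta(A)\subset\mathbb R^A$, and an alternative is identified with its degenerate lottery.

A *type* is a von Neumann–Morgenstern utility vector $\tau\in\mathbb R^A$ with distinct coordinates. We normalize it to have coordinate sum zero and Euclidean length one. Thus the utility $\tau\cdot\ell$ of a lottery $\ell$ lies in $[-1,1]$. Write $\operatorname{top}(\tau)$ and $\operatorname{bot}(\tau)$ for the best and worst alternatives.

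A *state* is a type profile $\theta=(\theta_i)_{i\in I}$ in a finite set $\Theta$, and $\Theta_i$ is the set of possible types of agent $i$. The agents have complete information, while the designer knows only $\Theta$. An SCF is a map $f:\Theta\to A$.

The domain $\Theta$ is **diverse** if, at each state, no type is held by more than $n/2-1$ agents. This requires $n\ge4$. Given $n\geq 4$, it holds for generic utilities, and it places no restriction on ordinal rankings.

Fix $\gamma\in(0,1]$ such that, for all $\tau,\tau'\in\bigcup_i\Theta_i$,

$$|\tau(a)-\tau(a')|\ge\gamma\ \text{ if }a\ne a',\qquad 1-|\tau\cdot\tau'|\ge\gamma\ \text{ if }\tau\ne\pm\tau'.$$

### 2.2 Implementation

A *finite mechanism* consists of finite message sets $M_i$ and an outcome function $g:M=\prod_iM_i\to\Delta(A)$. A mixed profile $\sigma$ is a *perfect equilibrium* at $\theta$ if there are completely mixed profiles $\sigma^\nu\to\sigma$ such that every message in $\operatorname{supp}\sigma_i$ is a best reply to $\sigma^\nu_{-i}$, for all $i$ and $\nu$.

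We use the following facts from Selten (1975). Every finite game has a perfect equilibrium, and every perfect equilibrium is a Nash equilibrium in undominated strategies. Moreover, if the game is perturbed by placing positive lower bounds on the probabilities of all messages, then every limit of Nash equilibria of the perturbed games, as the bounds vanish, is perfect.

**Definition 1.** An SCF $f$ is **implementable** if there is a finite mechanism in which, at every state $\theta$, every perfect equilibrium yields $f(\theta)$ with probability one.

### 2.3 Coalitional Unanimity

Let $S(\theta)=\{i: f(\theta)\ne\operatorname{bot}(\theta_i)\}$ be the set of agents who tolerate $f(\theta)$.

**Definition 2.** An SCF $f$ satisfies **coalitional unanimity** if, for all states $\theta,\theta'$,

$$\operatorname{top}(\theta_i)=f(\theta')\ \text{ for all } i\in S(\theta')\quad\Longrightarrow\quad f(\theta)=f(\theta').$$

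We call $f$ **majority tolerated** if $|S(\theta)|>n/2$ for all $\theta$. We call it **regular** if each state $\theta$ satisfies at least one of the following:

- (a) $|S(\theta)|\ge n-1$;
- (b) there is a state $\theta^*$, with $f(\theta^*)=f(\theta)$ and $S(\theta^*)=S(\theta)$, at which all members of $S(\theta)$ rank $f(\theta)$ first.

### 2.4 The Mechanism

Our main result is the following.

**Theorem 1.**

1. *On any domain, a regular SCF that is implementable satisfies coalitional unanimity.*
2. *On a diverse domain, a majority tolerated SCF that satisfies coalitional unanimity is implementable.*

*Hence, on a diverse domain, a regular and majority tolerated SCF is implementable if and only if it satisfies coalitional unanimity.*

The case $S(\theta)\equiv I$ gives:

**Corollary 1.** *Suppose the domain is diverse and $f$ never selects an agent's worst alternative. Then $f$ is implementable if and only if $f(\theta)=x$ whenever $x\in f(\Theta)$ is ranked first by everyone at $\theta$. In particular, $f$ is implementable if it is Pareto efficient.*

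Necessity rests on two lemmas, proved in the Appendix. In a given mechanism, a coalition $Q$ *can force* $x$ if some $m_Q$ satisfies $g(m_Q,m_{-Q})=x$ for all $m_{-Q}$.

**Lemma 1.** *If $Q$ can force $x$ in a finite mechanism and all members of $Q$ rank $x$ first at $\theta$, then some perfect equilibrium at $\theta$ yields $x$.*

**Lemma 2.** *Suppose that at $\theta$ the members of $T$ rank $x$ first and all other agents rank it last. If every perfect equilibrium of a finite mechanism at $\theta$ yields $x$, then $T$ can force $x$.*

*Proof of Theorem 1, part 1.* By Lemma 1, it suffices to show that $S(\theta)$ can force $f(\theta)$ in an implementing mechanism, for each $\theta$. In case (b), apply Lemma 2 at $\theta^*$. In case (a), take a perfect equilibrium $\sigma$ at $\theta$ and some $m\in\operatorname{supp}\sigma$. If $S(\theta)=I$, then $m$ forces $f(\theta)$. If $S(\theta)=I\setminus\{j\}$, agent $j$ receives his worst alternative and has no profitable deviation. All his messages therefore yield $f(\theta)$ against $\sigma_{-j}$, so $m_{-j}$ forces it. ∎

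For part 2, assume from now on that $\Theta$ and $f$ satisfy its hypotheses.

#### 2.4.1 Dictator Lotteries and Fines

We create incentives by shifting a lottery slightly along utility vectors. If an agent of type $\tau$ names $\tau'\neq\tau$ and the lottery is shifted along the type he names, he loses, because

$$\tau\cdot\tau-\tau\cdot\tau'\ge\gamma. \tag{1}$$

This is a version of the dictator lotteries of Abreu and Matsushima (1992).

We also need shifts that matter to one agent but not to another. Put $d(\tau,\tau')=\tau-(\tau\cdot\tau')\tau'$. This vector has length at most one and vanishes if $\tau=\pm\tau'$. It satisfies

$$\tau'\cdot d(\tau,\tau')=0,\qquad \tau\cdot d(\tau,\tau')\ge\gamma\ \text{ if }\tau\ne\pm\tau'. \tag{2}$$

Finally, let $t$ be a type profile and $L=(L^1,\dots,L^K)$ a list of sets of agents, where $L^k$ records who erred in round $k$. Set $\Phi(L)=0$ if all these sets are empty. Otherwise let $\bar L$ be the first nonempty one, and define the *fine*

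$$\Phi(L)=-\frac1{|\bar L|}\sum_{i\in \bar L}t_i-\frac1{nK}\sum_{k=1}^K\sum_{i\in L^k}t_i .$$

Its length is at most two.

**Lemma 3.** *Let $L^k$ be the first nonempty set and let $i\in L^k$. Deleting $i$ from $L^k$ strictly raises $t_i\cdot\Phi(L)$. The increase is at least $\gamma/n^2$ if $t_l\ne t_i$ for some $l\in L^k$.*

*Proof.* The second term contributes a gain of $1/(nK)$. If all members of $L^k$ have type $t_i$, the first term contributes $-1$ before the deletion and at least $-1$ after it. Otherwise, let $s=|L^k|\geq2$ and let $\mu$ be the average of $t_i\cdot t_l$ over $l\in L^k\setminus\{i\}$. The first term then contributes a gain of $(1-\mu)/s$, which by (1) is at least $\gamma/(s(s-1))$. ∎

Set

$$\eta=\frac\gamma8,\qquad \varepsilon=\frac{\eta\gamma}{10n},\qquad \delta=\frac{\gamma}{20n},\qquad \lambda=\frac{\varepsilon}{7n|A|},$$

and choose an integer $K$ with

$$2/K<\lambda\delta^2\gamma/n^2. \tag{3}$$

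#### 2.4.2 Message Space and Outcome Function

A *proposal* is a pair $(f(\theta),S(\theta))$ with $\theta\in\Theta$. A *ballot* is a pair $(a,\mathcal C)$, where $a\in A$ and $\mathcal C$ is a possibly empty chain, under inclusion, of coalitions $Q$ for which $(a,Q)$ is a proposal. The ballot *names* $a$ and *backs* $(a,Q)$ for each $Q\in\mathcal C$.

There are $n+1$ *panels*. Panel $j\in I$ consists of all agents other than $j$, and panel $*$ consists of all agents.

Agent $i$ submits the following items simultaneously:

1. a self-report $t_i\in\Theta_i$;
2. a report $p_i\in\Theta_{i-1}$ about his predecessor;
3. a *copy* $c_i^j\in\Theta_j$ for each agent $j\ne i$;
4. state reports $r_i^{j,1},\dots,r_i^{j,K}\in\Theta$ for each panel $j$ on which he sits;
5. $K$ ballots, one for each round $k=1,\dots,K$;
6. a set $b_i\subseteq A$ of alternatives to which he *objects*.

A proposal $(a,Q)$ is *carried in round $k$* if the $k$th ballot of every member of $Q$ backs it. Any two coalitions in proposals intersect, since they are majorities. Proposals carried in the same round therefore have the same alternative and nested coalitions.

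A proposal $(a,Q)$ is *ratified* if it is carried in every round and no member of $Q$ objects to $a$. We then also call $Q$ ratified. A message profile is *settled* if some proposal is ratified.

An agent *appeals* if he objects to an alternative named on one of his own ballots. This depends on his message alone. An appealing agent belongs to no ratified coalition.

**Rule 1.** If some $(a,Q)$ is ratified, then $g(m)=a$.

**Rule 2.** If $m$ is unsettled, then

$$g(m)=(1-\eta-\varepsilon)\,Y+\eta Z+\varepsilon u+\lambda P.$$

Here $u$ is the uniform lottery, $Y$ and $Z$ are the lotteries defined next, and $P$ is defined in Section 2.4.3.

The *verdict* $w^{j,k}$ is the state that a strict majority of panel $j$ reports to it in round $k$, or a fixed default state if there is none. Likewise, $x^k$ is the alternative named on a strict majority of the $k$th ballots, or a fixed default alternative. Any proposal carried in round $k$ has alternative $x^k$.

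Among the coalitions carried in round $k$, consider the smallest that contains an objector to $x^k$. Its lowest-numbered such objector is the *plaintiff* of round $k$. If no carried coalition contains an objector, the round has no plaintiff. Adding an objector either leaves the plaintiff unchanged or makes that objector the plaintiff.

Let $z_j(a,w)=\operatorname{bot}(w_j)$ if $f(w)=a$, and $z_j(a,w)=\operatorname{top}(w_j)$ otherwise. Define

$$Y=\frac1K\sum_{k=1}^Ky^k,\qquad y^k=\begin{cases}x^k&\text{if round $k$ has no plaintiff,}\\[2pt] \frac1K\sum_{l=1}^K z_j(x^k,w^{j,l})&\text{if its plaintiff is $j$.}\end{cases}$$

In words, a plaintiff is judged by the other agents. He receives his best alternative if they uphold his objection and his worst if they do not.

For a state $w$, let $\alpha_i(w)=1$ if $i$ objects to $f(w)$. If he does not, let $\alpha_i(w)=0$ when all his ballots back $(f(w),S(w))$, and $\alpha_i(w)=1/2$ otherwise. Define

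$$Z=\frac1{nK}\sum_{i\in I}\sum_{k=1}^K\Big[\big(1-\alpha_i(w^{*,k})\big)f(w^{*,k})+\alpha_i(w^{*,k})\operatorname{bot}(w_i^{*,k})\Big].$$

#### 2.4.3 Incentive Term

For $j\in I$, let $H_j=-t_{j+1}$ if $p_{j+1}\ne t_j$ and every agent outside $\{j,j+1\}$ appeals. Otherwise let $H_j=0$. Let

$$C_j=-\frac1n\sum_{i\ne j:\ c_i^j\ne p_{j+1}}d(t_i,t_{j+1}).$$

Thus $H_j$ checks agent $j+1$'s report about $j$. The term $C_j$ makes the others copy that report, in directions to which agent $j+1$ is indifferent.

The *benchmark* of panel $*$ is $\beta^*=t$. The benchmark of panel $j\in I$ is the type profile $\beta^j=(c_h^j,t_{-j})$, where $h$ is the lowest-numbered agent other than $j$ with $t_h\ne\pm t_{j+1}$. If there is no such agent, take $h=j+1$.

Let $\Phi^j$ be the fine in which member $i$ of panel $j$ errs in round $k$ when $r_i^{j,k}\ne\beta^j$. Let $\Phi^{\rm bal}$ be the fine in which agent $i$ errs in round $k$ when his $k$th ballot does not back $(f(t),S(t))$. If $t\notin\Theta$, set $\Phi^{\rm bal}=0$.

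With $J$ denoting the set of appealing agents, put

$$P=\sum_{i\in I}t_i+\delta\Big(\sum_{j\in I}H_j+\sum_{j\in J}C_j\Big)+\delta^2\Big(\Phi^{\rm bal}+\Phi^*+\sum_{j\in J}\Phi^j\Big).$$

The coordinates of $P$ sum to zero, and

$$\Big\|P-\sum_it_i\Big\|\le 2n\delta+(2n+4)\delta^2\le 5n\delta. \tag{4}$$

Hence $\|P\|<7n$, so $u+\lambda P/\varepsilon$ is a lottery with full support. Rule 2 therefore defines a lottery with full support.

Since $(1-\eta-\varepsilon)\gamma>2(\eta+\varepsilon)$, we also have the following property.

> **(L)** At an unsettled profile, if $Y$ gives an agent at least $\gamma$ more (less) utility than an alternative $a$, then $g(m)$ gives him strictly more (less) utility than $a$.

### 2.5 Proof of Implementation

Fix the true state $\theta$ and a perfect equilibrium $\sigma$, with its sequence $\sigma^\nu$. Write $x=f(\theta)$ and $S=S(\theta)$. A message or profile is *played* if it has positive probability under $\sigma$.

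The argument has three stages.

1. Self-reports and predecessor reports are truthful (Claims 1 and 2).
2. Whenever an agent could unsettle the outcome, his panel is truthful (Claim 3). This is the delicate step. An agent who appeals by mistake may also misreport his own type, so the panel's benchmark for that type must come from elsewhere.
3. Reliable verdicts rule out wrong settlements, and the fines rule out unsettled play (Claims 4–6).

**Claim 1.** *Every played message of agent $i$ has $t_i=\theta_i$.*

*Proof.* Replacing a false $t_i$ by $\theta_i$ has no effect on ratification, $Y$ or $Z$. At an unsettled profile it gains at least $\lambda(\gamma-10n\delta)>0$, by (1) and (4). The profile is unsettled when all other agents appeal, and this has positive probability under $\sigma^\nu_{-i}$. So a message with false $t_i$ is not a best reply. ∎

**Claim 2.** *Every played message of agent $j+1$ has $p_{j+1}=\theta_j$.*

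*Proof.* This report enters only $H_j$ and $C_j$. By Claim 1 and (2), $\theta_{j+1}\cdot C_j=0$ whatever the others send. Each coalition in a proposal has at least three members, so the profile is unsettled whenever all agents outside $\{j,j+1\}$ appeal. Let $\kappa^\nu>0$ be the probability of that event under $\sigma^\nu$.

By independence, the payoff of agent $j+1$ against $\sigma^\nu$, as a function of $p_{j+1}$, is a constant plus

$$\lambda\delta\,\kappa^\nu\,\sigma_j^\nu(t_j=p_{j+1}).$$

By Claim 1, its unique maximizer for large $\nu$ is $\theta_j$. ∎

Call panel $j$ *sound* at a profile if $\beta^j=\theta$, all its state reports equal $\theta$, and, when $j\in I$, also $C_j=0$. Soundness does not depend on ballots or objections. For $j\in I$, it does not depend on $m_j$.

**Claim 3.** *Let $m$ be played. If every ratified coalition contains agent $j$, then panel $j$ is sound at $m$. If $m$ is unsettled, all $n+1$ panels are sound.*

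*Proof.* For $j\in I$, let $E_j$ be the set of profiles $(m_j,m_{-j})$ such that $m_j$ is any appealing message, $m_{-j}$ is played, and no coalition excluding $j$ is ratified. These profiles are unsettled. Let $E_*$ be the set of unsettled played profiles. It suffices to show that each panel $j$ is sound throughout $E_j$.

We first establish the following.

> **(D)** Suppose a message $m_i$ of a member of panel $j$ occurs in $E_j$. Then no change to $c_i^j$ or to the reports $r_i^{j,k}$ strictly benefits $i$ at every profile of $E_j$ containing $m_i$.

Such a change does not affect ratification, so it matters only at unsettled profiles. For $j=*$, (D) is therefore the Nash condition.

For $j\in I$, the change also has no effect unless $j$ appeals, because a plaintiff always appeals. Divide agent $i$'s best-reply inequality against $\sigma^\nu_{-i}$ by the positive probability that $j$ appeals. Along a subsequence, the distribution of $m_j$ conditional on an appeal converges to some $\rho_j$. In the limit, the change is not profitable when $j$ plays $\rho_j$ and the others play $\sigma$. Against these strategies, $m_i$ produces either a settled profile or a profile in $E_j$, and the latter has positive probability. This proves (D).

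*Benchmarks.* By Claim 1, $\beta^*=\theta$ on $E_*$. Now let $j\in I$ and consider $i\ne j$ with $\theta_i\ne\pm\theta_{j+1}$. Suppose $c_i^j\ne\theta_j$ somewhere in $E_j$. By Claims 1 and 2 and by (2), correcting this copy raises $\theta_i\cdot C_j$ by at least $\gamma/n$. It changes $\theta_i\cdot\Phi^j$ by at most $4$ and affects nothing else. The gain is at least $\lambda(\delta\gamma/n-4\delta^2)>0$, contradicting (D).

All such agents thus copy correctly, and the remaining terms of $C_j$ vanish, so $C_j=0$ on $E_j$. By diversity, at most $n-2$ agents have type $\pm\theta_{j+1}$. Hence some agent other than $j$ does not, and $\beta^j=\theta$ on $E_j$.

*State reports.* Let $j\in I\cup\{*\}$. Suppose a false state report to panel $j$ occurs in $E_j$. Take the earliest round $k$ in which this happens anywhere in $E_j$, and a message $m_i$ containing that false report. Correct it.

At every profile of $E_j$ containing $m_i$, round $k$ is the first round with an error. If all who err in that round have type $\theta_i$, diversity leaves a strict majority of the panel truthful. The verdict is then unchanged, and $i$ strictly gains by Lemma 3. Otherwise Lemma 3 gives him at least $\lambda\delta^2\gamma/n^2$. Changing one verdict costs him at most $2/K$, so he strictly gains by (3). This contradicts (D). ∎

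By Claims 1–3, every unsettled played profile satisfies

$$y^k=\begin{cases}x^k&\text{if round $k$ has no plaintiff,}\\ \operatorname{bot}(\theta_j)&\text{if its plaintiff is $j$ and }x^k=x,\\ \operatorname{top}(\theta_j)&\text{if its plaintiff is $j$ and }x^k\ne x,\end{cases} \tag{5}$$

$$Z=x+\frac1n\sum_{i\in S}\alpha_i(\theta)\big(\operatorname{bot}(\theta_i)-x\big),\qquad P=\sum_{i\in I}\theta_i+\delta^2\Phi^{\rm bal}. \tag{6}$$

These formulas also hold at any unsettled profile obtained from such a profile by changing ballots or objections.

In each remaining claim we find a deviation that is weakly profitable against every played profile of the opponents, and strictly profitable against one. This contradicts the Nash condition.

**Claim 4.** *At an unsettled played profile, no member of $S$ objects to $x$.*

*Proof.* Suppose $i\in S$ does, using message $m_i$. Let him withdraw that objection, and fix any played $m_{-i}$.

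If $m$ is settled, its ratified proposals remain ratified and the outcome is unchanged.

If the profile is unsettled before and after, then $Y$ changes only in rounds where $i$ was the plaintiff against $x$. By (5) those rounds gave him his worst alternative, so he does not lose through $Y$. By (6), $P$ is unchanged and he strictly gains through $Z$, since $\alpha_i(\theta)$ falls.

If the withdrawal settles the profile, then some $(x,Q)$ was carried in every round, with $i$ as the only objector in $Q$. He was therefore the plaintiff in every round, and $Y=\operatorname{bot}(\theta_i)\ne x$. He now obtains $x$, a strict gain by (L).

One of the last two cases has positive probability. ∎

Agents outside $S$ have $\operatorname{bot}(\theta_j)=x$. So Claim 4 and (5) give

$$x^k=x\ \Longrightarrow\ y^k=x \tag{7}$$

at every unsettled played profile. The same holds at unsettled profiles obtained from one by changing ballots.

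**Claim 5.** *At a settled played profile, the outcome is $x$ and the smallest ratified coalition is contained in $S$.*

*Proof.* Suppose this fails at a played profile with outcome $a$ and smallest ratified coalition $Q$. If $a\ne x$, coalitional unanimity provides $j\in Q$ with $\operatorname{top}(\theta_j)\ne a$. If $a=x$, choose $j\in Q\setminus S$. All ballots in this agent's message $m_j$ name $a$. Let him add an objection to $a$, and fix any played $m_{-j}$.

If the profile is settled before and after, the outcome is unchanged.

If $m$ is unsettled, it stays so, and by (6) neither $Z$ nor $P$ changes. The lottery $Y$ changes only in rounds where $j$ becomes the plaintiff against $a$. If $a\ne x$, these rounds now give him his best alternative. If $a=x$, they gave $x$ by (7) and now give $\operatorname{bot}(\theta_j)=x$. He does not lose.

Finally, suppose the objection unsettles the profile. Then every ratified coalition contained $j$, and the outcome was $a$. Agent $j$ is now the only objector in a coalition carried in every round, so he is the plaintiff in every round. If $a\ne x$, his panel is sound by Claim 3. Hence $Y=\operatorname{top}(\theta_j)$, and he strictly gains by (L). If $a=x$, he exchanges his worst alternative for a lottery with full support, again a strict gain.

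The last case occurs at the original profile, because $j$ lies in its smallest ratified coalition and hence in all of them. ∎

**Claim 6.** *Every played profile is settled.*

*Proof.* Call a ballot *correct* if it backs $(x,S)$. By Claim 4, an unsettled played profile must contain an incorrect ballot. Suppose such profiles exist. Let $k$ be the earliest round in which any of them contains an incorrect ballot, and let $m_i$ be a message containing it.

Replace that ballot by $(x,\mathcal C')$, where

$$\mathcal C'=\{S\}\cup\{Q\subseteq S:\text{the old ballot backed }(x,Q)\}.$$

This is a chain, so the new ballot is admissible and correct. Fix any played $m_{-i}$.

If $m$ is settled, Claim 5 provides a ratified proposal $(x,Q)$ with $Q\subseteq S$. It remains ratified, so the outcome is unchanged.

Suppose the profile is unsettled before and after. By the choice of $k$, round $k$ is the first round of $m$ with an incorrect ballot. Agent $i$ does not lose through $Z$, and in $Y$ only $y^k$ can change. If all who cast incorrect ballots in round $k$ have type $\theta_i$, then $x^k=x$ before and after, by diversity. So $Y$ is unchanged by (7), and $i$ strictly gains by Lemma 3. Otherwise he gains at least $\lambda\delta^2\gamma/n^2-2/K>0$.

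Suppose the correction settles the profile. The only newly backed proposal is $(x,S)$, so it is now ratified and $i\in S$. At $m$ we therefore had $\alpha_i(\theta)=1/2$, and $\alpha_l(\theta)=0$ for the other $l\in S$. By (7), every round other than $k$ yielded $x$. The move to the sure outcome $x$ thus gains at least

$$\frac{\eta\gamma}{2n}-\frac2K-2\varepsilon=3\varepsilon-\frac2K>0.$$

One of the last two cases has positive probability. ∎

By Claims 5 and 6, every played profile yields $f(\theta)$. This completes the proof of Theorem 1. ∎

**Remark 1.** Diversity cannot simply be dropped. Let all agents share one type, with ranking $a\succ x\succ y\succ z$ at $\theta$ and $a\succ y\succ x\succ z$ at $\theta'$. The SCF with $f(\theta)=y$ and $f(\theta')=x$ meets the other conditions of Corollary 1. An implementing mechanism would have $x$ in its range. At $\theta$, maximizers of the common payoff in the perturbed games are equilibria of those games. Their limit points are perfect equilibria at least as good as $x$, and so do not yield $y$.

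**Remark 2.** Theorem 1 does not give a characterization for three agents, for correspondences, or for SCFs that are not both regular and majority tolerated. As in Abreu and Matsushima (1992, 1994), the mechanism depends on the finite set of cardinal types.

### 2.6 Related Literature

The closest paper is Sjöström (1993), who also works with lotteries over finitely many alternatives. With three or more agents, he shows that a choice rule is implementable in perfect equilibria if it selects any alternative ranked first by $n-1$ agents and never selects one ranked last by $n-1$ agents. Under Definition 1, his condition is neither sufficient (Section 3.3) nor necessary (Section 3.4). To our knowledge, Theorem 1 is the first characterization of perfect equilibrium implementation by finite mechanisms.

Jackson, Palfrey and Srivastava (1994) give necessary conditions and sufficient conditions for undominated Nash implementation by bounded mechanisms. Moore and Repullo (1988), Abreu and Sen (1990) and Herrero and Srivastava (1992) instead use sequential mechanisms. There, agents must behave rationally after a deviation. In a one-shot game, a trembling agent's entire message may be arbitrary, which is the difficulty addressed by Claim 3.

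Several of our ingredients come from earlier work. Whistle-blowing is due to Maskin (1999). Dictator lotteries, and repeated reports with a fine on the first error, are due to Abreu and Matsushima (1992). Abreu and Matsushima (1994) and Chen et al. (2022) obtain exactness by triggering dictator lotteries only off the equilibrium path. Personal punishments for agents with non-equivalent utilities appear in Abreu, Dutta and Smith (1994).

Banerjee, Chen and Sun (2025) elicit one agent's report of another's type through an arbitrarily small off-path payment, and then use that report to discipline the second agent. Our predecessor reports serve the same purpose. Without money, the reporter must also be shielded from the consequences of his report, which we achieve through the copies and the orthogonal shifts in (2).

## 3 Application: Voting

### 3.1 Environment

A domain is *unrestricted* if every profile of strict rankings arises at some state. Diverse unrestricted domains exist for every $n\ge4$. To obtain one, give each agent one type per ranking, make all these types distinct, and take the product.

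A *voting rule* is an SCF that depends only on the rankings. It is *monotone* if raising the winner in one ranking never changes the winner. It meets the *majority winner criterion* if it selects any alternative ranked first by a strict majority. It meets the *majority loser criterion* if it never selects one ranked last by a strict majority.

### 3.2 Implementable Rules

**Theorem 2.** *Let the domain be diverse and unrestricted.*

1. *A monotone, majority tolerated voting rule is implementable if and only if it satisfies coalitional unanimity.*
2. *If $n$ is odd, every voting rule that meets both majority criteria is implementable.*

*Proof.* For part 1, raise $f(\theta)$ to the top for every member of $S(\theta)$. By monotonicity, this gives the state $\theta^*$ required for regularity, so Theorem 1 applies.

For part 2, the majority loser criterion gives $|S(\theta)|>n/2$, because $n$ is odd. The majority winner criterion then implies coalitional unanimity. Apply Theorem 1, part 2. ∎

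Part 2 covers instant runoff, plurality with a runoff, and every selection from the top cycle, including the Copeland rule. Ties may be broken in any deterministic way.

### 3.3 Scoring Rules

Let $q=|A|\ge3$. A scoring rule awards $s_l$ points for position $l$, where $1=s_1\ge\dots\ge s_q=0$, and selects an alternative with the largest total.

**Theorem 3.** *Fix the scores. For all sufficiently large $n$, on every unrestricted domain and under every tie-breaking rule, the scoring rule is not implementable.*

*Proof.* Let $\bar s$ be the mean score and let $s=s_2$. Then

$$q\bar s\,(2-s)\le\big(1+(q-2)s\big)(2-s)=q-s-(q-2)(1-s)^2<q.$$

We can therefore choose $\omega$ with $\bar s<\omega<1/(2-s)$. Fix an alternative $x$ and a set $T$ of $\lfloor\omega n\rfloor$ agents. We use two profiles, in both of which $T$ ranks $x$ first and everyone else ranks it last. In each, $x$ scores $\omega n+O(1)$.

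In the first profile, each group uses the $q-1$ cyclic orderings of the other alternatives as evenly as possible. Each other alternative then scores $n(q\bar s-\omega)/(q-1)+O(1)$. Since $\omega>\bar s$, alternative $x$ is the unique winner for large $n$. By Lemma 2, $T$ can force $x$ in any implementing mechanism.

In the second profile, some $y$ is ranked second by $T$ and first by everyone else. It scores $(\omega s+1-\omega)n+O(1)$. Since $\omega(2-s)<1$, it beats $x$ for large $n$. Yet by Lemma 1, some perfect equilibrium yields $x$. ∎

The plurality and Borda rules satisfy Sjöström's condition when $n>q$. His theorem therefore cannot be extended to finite mechanisms with all mixed equilibria counted. Since perfect equilibria are undominated, Theorem 3 also rules out finite implementation of scoring rules in mixed undominated Nash equilibrium.

### 3.4 Comparison with Undominated Nash Implementation

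Theorem 1 cannot be obtained by merely excluding dominated strategies. Take four agents and $A=\{x,y,z\}$. Agents 2, 3 and 4 have fixed, distinct types with ranking $x\succ y\succ z$. Before normalization, agent 1's utilities for $(x,y,z)$ are $(1/3,1,0)$ at $\theta'$ and $(2/3,1,0)$ at $\theta$. Let $f(\theta')=x$ and $f(\theta)=y$. This SCF violates no veto power, but it is implementable by Corollary 1.

Suppose a finite mechanism has an undominated Nash equilibrium $\sigma$ at $\theta'$ with outcome $x$. Every lottery $\ell$ that agent 1 can obtain against $\sigma_{-1}$ satisfies $2\ell_y\le\ell_z$. At $\theta$, any such lottery other than $x$ is strictly worse for him than $x$. His best replies at $\theta$ thus all yield $x$, and by finiteness one of them is undominated.

Substitute that reply for $\sigma_1$. The other agents have unchanged types and receive their best alternative. The result is an undominated Nash equilibrium at $\theta$ with the wrong outcome. Hence no finite mechanism implements $f$ in undominated Nash equilibrium.

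## 4 Appendix

Let $\pi(m)$ be the probability that $g(m)$ assigns to alternatives other than $x$, and extend $\pi$ to mixed profiles by expectation. Both lemmas are immediate if $\pi\equiv0$. Otherwise, let $\pi_0$ be the smallest positive value of $\pi$ on $M$.

If agent $i$ ranks $x$ first, his loss relative to $x$ lies between $\gamma\pi$ and $2\pi$. If he ranks it last, his gain relative to $x$ lies in the same range.

**Proof of Lemma 1.** Let $m_Q$ force $x$. Among product sets that contain $\{m_Q\}\times M_{-Q}$ and on which $\pi=0$, choose a maximal one, $B=\prod_iB_i$. Then $B_i=M_i$ for $i\notin Q$.

For small $\xi>0$, require each agent $i$ to put probability at least $\xi$ on every message in $B_i$, and exactly $\xi^n$ on every other message. These strategy sets are simplices and payoffs are multilinear, so the restricted game has a Nash equilibrium $\sigma^\xi$.

Consider $i\in Q$. If $m_i\in B_i$, then

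$$\pi(m_i,\sigma_{-i}^\xi)\le\xi^n\sum_j|M_j|.$$

If $m_i\notin B_i$, maximality provides $m_{-i}\in B_{-i}$ with $\pi(m_i,m_{-i})>0$, so

$$\pi(m_i,\sigma^\xi_{-i})\ge\pi_0\,\xi^{n-1}.$$

For small $\xi$, messages outside $B_i$ are therefore strictly worse than messages inside it. Hence $\sigma^\xi$ remains an equilibrium when "exactly $\xi^n$" is relaxed to "at least $\xi^n$". Any limit point as $\xi\to0$ is a perfect equilibrium. It is supported on $B$, and so yields $x$. ∎

**Proof of Lemma 2.** Perturb the game with lower bound $\xi^{n+1}$ on each message of a member of $T$, and lower bound $\xi$ on each message of any other agent. Let $\sigma=\sigma^\xi$ be an equilibrium of this game. All limit points as $\xi\to0$ are perfect, so $\pi(\sigma^\xi)\to0$.

Suppose $T$ cannot force $x$. Then for every $m_T$ some $m_{-T}$ has $\pi(m_T,m_{-T})\ge\pi_0$, and therefore $\pi(\sigma)\ge\pi_0\xi^n$. Choose $m$ to maximize $\sigma(m)\pi(m)$, so that

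$$\sigma(m)\pi(m)\ge\pi(\sigma)/|M|>0. \tag{8}$$

For small $\xi$, this gives $\sigma_i(m_i)\ge\pi_0\xi^n/|M|>\xi^{n+1}$ for all $i$.

If $i\in T$, then $m_i$ is used above its lower bound and is a best reply. Its loss is no greater than that of $\sigma_i$, so $\gamma\,\pi(m_i,\sigma_{-i})\le2\pi(\sigma)$.

If $i\notin T$, all his gains are nonnegative, and for small $\xi$ he puts probability at least $1/2$ on best replies. The gain from $m_i$ is then at most twice his equilibrium gain, so $\gamma\,\pi(m_i,\sigma_{-i})\le4\pi(\sigma)$.

Combining these bounds with (8), we have for every $i$

$$\frac{\pi(\sigma)}{|M|}\le\sigma(m)\pi(m)\le\sigma_i(m_i)\,\pi(m_i,\sigma_{-i})\le\frac4\gamma\,\sigma_i(m_i)\,\pi(\sigma).$$

Thus $\sigma_i(m_i)\ge\gamma/(4|M|)$ for every $i$. It follows that

$$\pi(\sigma^\xi)\ge\pi_0\Big(\frac{\gamma}{4|M|}\Big)^n$$

for all small $\xi$, which contradicts $\pi(\sigma^\xi)\to0$. ∎
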